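\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\renewcommand\S{{\mathcal S}}

\title{A short proof that the monotone consecutive pattern\\ is the easiest to avoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Elizalde and Noy that, for large $n$, more permutations of length $n$ avoid the consecutive pattern $12\dots m$ than any given non-overlapping pattern of length $m$. The proof consists of two short counting arguments and an induction. It treats all $m\ge3$ at once, uses no analysis and no earlier results, and shows that the inequality holds for every $n>m$, which is best possible. With a change of constants it applies to every non-monotone pattern.
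\end{abstract}

\section{Introduction}

In this paper we compare consecutive patterns by looking at where they first occur in a permutation. Let $\alpha_n(\sigma)$ be the number of permutations of length $n$ in which no $m$ adjacent entries are ordered like the pattern $\sigma\in\S_m$. Elizalde and Noy conjectured in~\cite{EN03} that, for large $n$, this number is largest when $\sigma=12\dots m$, and they settled the case $m=3$ with an injection. In~\cite[Theorem~6.8]{EN12} they proved that if $m\ge3$ and $\sigma$ is non-overlapping, then
\begin{equation}\label{eq:main}
\alpha_n(\sigma)<\alpha_n(12\dots m)
\end{equation}
for all sufficiently large $n$. Our purpose is to give a short proof of this theorem (Theorem~\ref{thm:main}).

We know of three earlier proofs, all of which compare exponential growth rates. The one in~\cite{EN12} uses the cluster method, bounds on the numbers of clusters of every size, singularity analysis, and a bound on growth rates from~\cite{Eli06}. Elizalde~\cite{Eli13} extended it to all non-monotone patterns by showing that the cluster expansion is an alternating series with decreasing terms. Both proofs refer to~\cite{EN03} for $m=3$. Perarnau~\cite{Per} found a simpler argument based on Suen's correlation inequality, which covers non-monotone patterns with $m\ge5$. All three also need the exact generating function for permutations avoiding $12\dots m$, and have to control its smallest pole.

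None of these tools is needed here. Let $A$ and $B$ be the exponential generating functions of the two sides of~\eqref{eq:main}. We exhibit a polynomial $K$ with four terms such that $KA\le1\le KB$ coefficient by coefficient, and then
$$A\le A\cdot KB=B\cdot KA\le B.$$
The key step is Lemma~\ref{lem:sort}, which is proved by sorting the last $m+1$ entries of a permutation. The argument gives~\eqref{eq:main} for every $n>m$, and it extends to all non-monotone patterns (Theorem~\ref{thm:all}). The two sides of~\eqref{eq:main} are equal when $n\le m$, so this range is optimal. To our knowledge, it was previously established only for $m=3$.

Several ingredients come from earlier work. The decomposition by first occurrence is classical for words, where it also leads to comparisons valid for every length; see Guibas and Odlyzko~\cite{GO} and Blom~\cite{Blom}. Rastegar~\cite{Ras} used it to derive recurrences and inequalities for consecutive patterns in permutations. The coefficientwise bound $(1-z+z^m/m!)A\ge1$, whose error term we estimate, is a case of the Golod--Shafarevich inequality of Dotsenko and Khoroshkin~\cite{DK}. The bound on pairs of overlapping occurrences in the proof of Lemma~\ref{lem:upper} is due to Elizalde and Noy~\cite{EN12} for non-overlapping patterns and to Elizalde~\cite{Eli13} in general; our derivation adds one step to an argument of Perarnau~\cite{Per}. Finally, $KA\le1$ is a coefficientwise version of a bound proved in~\cite{Eli13} for real values of $z$, and the estimate in Section~\ref{sec:all} is similar to the one that completes the proof there.

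The rest of this section sets up the notation and one identity. Sections~\ref{sec:monotone} and~\ref{sec:nol} contain the proof. Section~\ref{sec:ext} gives two extensions, and Section~\ref{sec:open} lists two questions.

\subsection{Consecutive patterns}

Fix $m\ge3$ and $\sigma\in\S_m$, and write $\iota=12\dots m$. An \emph{occurrence} of $\sigma$ in a sequence of distinct numbers is a block of $m$ adjacent entries in the same relative order as $\sigma$. A sequence with no occurrence \emph{avoids} $\sigma$. Let $O_\sigma$ be the set of $j\in\{1,\dots,m-1\}$ for which two occurrences of $\sigma$ can start exactly $j$ positions apart. The pattern is \emph{non-overlapping} if $O_\sigma=\{m-1\}$.

Put
$$a_n=\frac{\alpha_n(\sigma)}{n!},\qquad b_n=\frac{\alpha_n(\iota)}{n!},\qquad A=\sum_{n\ge0}a_nz^n,\qquad B=\sum_{n\ge0}b_nz^n,$$
with $a_n=b_n=0$ for $n<0$. Thus $a_n=b_n=1$ for $0\le n<m$, and $a_m=b_m=1-1/m!$. Probabilities refer to a uniformly random $\pi\in\S_n$. Note that the relative orders of the first $k$ entries and of the last $n-k$ entries of $\pi$ are uniform and independent.

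\subsection{The first occurrence}

For $n\ge m$, let $f_n(\sigma)$ be the probability that
\begin{itemize}
\item[(i)] the first $n-m$ entries of $\pi$ avoid $\sigma$,
\item[(ii)] the last $m$ entries of $\pi$ form an occurrence of $\sigma$, and
\item[(iii)] $\pi$ has at least one other occurrence of $\sigma$.
\end{itemize}
Conditions (i) and (ii) hold together with probability $a_{n-m}/m!$. The permutations that satisfy them but not (iii) are those whose first occurrence of $\sigma$ ends in position $n$, an event of probability $a_{n-1}-a_n$. The same reasoning applies to $\iota$, so
\begin{equation}\label{eq:rec}
a_n-a_{n-1}+\frac{a_{n-m}}{m!}=f_n(\sigma),\qquad b_n-b_{n-1}+\frac{b_{n-m}}{m!}=f_n(\iota).
\end{equation}
Clearly $f_m=0$. We also set $f_n=0$ for $n<m$, so that~\eqref{eq:rec} holds for all $n\ge1$.

\section{The monotone pattern}\label{sec:monotone}

For the monotone pattern we need a lower bound on $f_n$.

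\begin{lemma}\label{lem:sort}
For $n>m$, we have $f_n(\iota)\ge b_{n-m}/(m+1)!$.
\end{lemma}

\begin{proof}
Take one of the $n!\,b_{n-m}$ permutations whose first $n-m$ entries avoid $\iota$, and sort its last $m+1$ entries into increasing order. The result satisfies (ii) and (iii) for $\iota$. It also satisfies (i): among the first $n-m$ entries only the last can change, and it can only decrease, which cannot create an occurrence of $\iota$ among these entries. Each result is obtained at most $(m+1)!$ times.
\end{proof}

It follows that $b_n$ decreases slowly.

\begin{corollary}\label{cor:ratio}
Let $\lambda=5/4$. Then $b_{n-1}\le\lambda b_n$ for all $n$.
\end{corollary}

\begin{proof}
This is clear for $n\le m$, since $b_m\ge5/6$. For $n>m$, equation~\eqref{eq:rec}, Lemma~\ref{lem:sort} and induction on $n$ give
\begin{equation}\label{eq:ind}
b_{n-1}-b_n\le\frac{b_{n-m}}{m!}-\frac{b_{n-m}}{(m+1)!}=\frac{m\,b_{n-m}}{(m+1)!}\le\frac{m\lambda^{m-1}}{(m+1)!}\,b_{n-1}.
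\end{equation}
The last fraction equals $\frac{1}{m^2-1}\cdot\frac{\lambda^{m-1}}{(m-2)!}$. Both factors decrease for $m\ge3$, so it is at most $\frac18\cdot\frac{25}{16}<\frac15$. Hence $b_n\ge\frac45\,b_{n-1}$.
\end{proof}

\section{Non-overlapping patterns}\label{sec:nol}

For $\sigma$ we need an upper bound on $f_n$. We state it for an arbitrary pattern, since the proof is the same. Let
$$q_j=\frac{1}{2\,(m+j)!}\binom{2j}{j}.$$

\begin{lemma}\label{lem:upper}
For $n\ge1$, we have $f_n(\sigma)\le\sum_{j\in O_\sigma}q_j\,a_{n-m-j}$.
\end{lemma}

\begin{proof}
If $\pi$ satisfies (i)--(iii), then it has an occurrence ending in position $n-j$ for some $j\in O_\sigma$. Thus its first $n-m-j$ entries avoid $\sigma$, and its last $m+j$ entries begin and end with an occurrence. By independence, it suffices to show that at most $\frac12\binom{2j}{j}$ permutations $\tau\in\S_{m+j}$ begin and end with an occurrence of $\sigma$.

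The entries $\tau_i$ with $j<i\le m$, which belong to both occurrences, are the same for all such $\tau$. Indeed, counting the entries that are at most $\tau_i$ in the first occurrence, in the second, and in both, we get
$$\tau_i=\sigma_i+\sigma_{i-j}-|\{k:\ j<k\le m,\ \sigma_k\le\sigma_i\}|.$$
So $\tau$ is determined by the choice of the set $\{\tau_1,\dots,\tau_j\}$ among the other $2j$ values. Moreover, two complementary choices cannot both be realized. If they were, by $\tau$ and $\tau'$, then $\tau_1\dots\tau_m$ and $\tau'_{j+1}\dots\tau'_{j+m}$ would have the same values in the same relative order, and so they would be equal. This gives $\tau_{m-j}=\tau'_m=\tau_m$, which is impossible.
\end{proof}

We can now prove the theorem.

\begin{theorem}[for large $n$, see \cite{EN12}]\label{thm:main}
If $m\ge3$ and $\sigma\in\S_m$ is non-overlapping, then
$$\alpha_n(\sigma)<\alpha_n(12\dots m)\qquad\text{for all }n>m.$$
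\end{theorem}

\begin{proof}
Let $\lambda=5/4$, let $q=q_{m-1}=\frac{1}{2(2m-1)(m-1)!^2}$, and let
$$K=1-z+\frac{z^m}{m!}-qz^{2m-1}.$$
Both $KA$ and $KB$ have constant term $1$. By~\eqref{eq:rec}, their coefficients for $n\ge1$ are
$$[z^n]KA=f_n(\sigma)-q\,a_{n-2m+1},\qquad [z^n]KB=f_n(\iota)-q\,b_{n-2m+1}.$$
The first is at most $0$ by Lemma~\ref{lem:upper}. The second is $0$ for $n\le m$. To bound it for $n>m$, note that
$$(m+1)!\,q\lambda^{m-1}=\frac{m}{2m-1}\cdot\frac{m+1}{2m-2}\cdot\frac{\lambda^{m-1}}{(m-2)!}\le\frac35\cdot1\cdot\frac{25}{16}=\frac{15}{16},$$
because each factor decreases for $m\ge3$. Lemma~\ref{lem:sort} and Corollary~\ref{cor:ratio} now give, for $n>m$,
\begin{equation}\label{eq:gap}
[z^n]KB\ge\left(\frac{1}{(m+1)!}-q\lambda^{m-1}\right)b_{n-m}>0.
\end{equation}
Hence all four factors on the right-hand side of the identity
\begin{equation}\label{eq:diff}
B-A=A\,(KB-1)+B\,(1-KA)
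\end{equation}
have non-negative coefficients. Since $a_0=1$, we conclude that $b_n-a_n\ge[z^n]KB>0$ for $n>m$.
\end{proof}

\section{Other patterns and asymptotic results}\label{sec:ext}

\subsection{Arbitrary non-monotone patterns}\label{sec:all}

Further overlaps only add terms to $K$, and a smaller value of $\lambda$ compensates for them.

\begin{theorem}[for large $n$, see \cite{Eli13}]\label{thm:all}
If $\sigma\in\S_m$ is neither $12\dots m$ nor $m\dots21$, then
$$\alpha_n(\sigma)<\alpha_n(12\dots m)\qquad\text{for all }n>m.$$
\end{theorem}

\begin{proof}
If $1\in O_\sigma$, then each pair of adjacent entries of $\sigma$ is ordered like the next pair, and $\sigma$ is monotone. Hence $O_\sigma\subseteq\{2,\dots,m-1\}$. In particular, Theorem~\ref{thm:main} covers the case $m=3$.

Let $m\ge4$ and $\lambda=21/20$. The induction~\eqref{eq:ind} proves $b_{n-1}\le\lambda b_n$ for this $\lambda$ too, since $b_m\ge23/24>1/\lambda$ and $m\lambda^{m-1}/(m+1)!\le\lambda^3/30<1/21$. Put
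$$K=1-z+\frac{z^m}{m!}-\sum_{j=2}^{m-1}q_jz^{m+j},\qquad t_j=(m+1)!\,q_j\lambda^j.$$
As before, $1-KA$ has non-negative coefficients by Lemma~\ref{lem:upper}, the coefficients of $KB-1$ vanish up to degree $m$, and for $n>m$ Lemma~\ref{lem:sort} gives
\begin{equation}\label{eq:gap2}
[z^n]KB\ge\frac{1-(t_2+\dots+t_{m-1})}{(m+1)!}\,b_{n-m}.
\end{equation}
By~\eqref{eq:diff}, it remains to check that $t_2+\dots+t_{m-1}<1$. We have $t_2=3\lambda^2/(m+2)$ and, for $2\le j\le m-2$,
$$\frac{t_{j+1}}{t_j}=\lambda\,\frac{4j+2}{(j+1)(m+j+1)}\le\lambda\cdot\frac{10}{21}=\frac12.$$
This is immediate for $j=2$, while for $j\ge3$ we have $m\ge5$ and the fraction is less than $4/9$. Thus the sum is at most $\frac32t_2=\frac34\lambda^2<1$ if $m=4$, and at most $2t_2\le\frac67\lambda^2=0.945$ if $m\ge5$.
\end{proof}

\subsection{Growth constants}

The proofs in~\cite{EN12,Eli13} also separate the growth constants $\rho_\sigma=\lim a_n^{1/n}$ and $\rho_\iota=\lim b_n^{1/n}$. This too can be read from~\eqref{eq:diff}. We use Fekete's lemma: if positive numbers satisfy $x_{i+j}\le x_ix_j$ for all $i,j\ge1$, then $x_n^{1/n}$ converges to its infimum. By independence it applies to $a_n$ and $b_n$, so both limits exist and $a_n\ge\rho_\sigma^n$.

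\begin{corollary}[\cite{EN12,Eli13}]
If $\sigma\in\S_m$ is not monotone, then $\rho_\sigma<\rho_\iota$.
\end{corollary}

\begin{proof}
By~\eqref{eq:gap} or~\eqref{eq:gap2}, together with Corollary~\ref{cor:ratio}, there is an $\varepsilon>0$ such that $KB-1\ge\varepsilon z^{m+1}B$ coefficientwise. Then~\eqref{eq:diff} gives $B\ge\varepsilon z^{m+1}AB$ coefficientwise. We have $\rho_\iota\ge4/5$ by Corollary~\ref{cor:ratio}. For $0<x<1/\rho_\iota$ the value $B(x)$ is finite and positive, so $\varepsilon x^{m+1}A(x)\le1$. If $\rho_\sigma\ge\rho_\iota$, then $A(x)\ge1/(1-\rho_\iota x)$, and letting $x$ increase to $1/\rho_\iota$ gives a contradiction.
\end{proof}

\section{Open problems}\label{sec:open}

Our two lemmas are combinatorial, but they are combined through a numerical estimate. An injective proof of~\eqref{eq:main} is known for $m=3$~\cite{EN03}; see also the discussion in~\cite{Eli16}.

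\begin{question}
For arbitrary $\sigma\in\S_m$, is there a natural injection from the permutations in $\S_n$ avoiding $\sigma$ to those avoiding $12\dots m$?
\end{question}

At the other extreme, Elizalde~\cite{Eli13} proved that $\alpha_n(12\dots(m-2)m(m-1))\le\alpha_n(\sigma)$ for every $\sigma\in\S_m$ and all sufficiently large $n$. Our estimates do not give this inequality.

\begin{question}
Does it hold for every $n$, and can it be proved by a coefficientwise comparison like~\eqref{eq:diff}?
\end{question}

\end{document}
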